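\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{typearea}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\KG}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[The self-similar infinite dihedral group and a single germ]{The homology of the self-similar infinite dihedral groupoid from a single germ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22A22, 46L80, 19D55, 37B05}

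\keywords{Ample groupoid, homology of étale groupoids, self-similar group, HK conjecture, AH conjecture}


\begin{abstract}
We give a short proof of the theorem of Ortega and Sanchez that the groupoid of the self-similar infinite dihedral group has torsion homology and violates the rational HK-conjecture in both degrees. This groupoid is obtained from the Cuntz groupoid by adjoining one germ of order two. Working directly with chains, we deduce that its homology is that of the pair of groups $(\ZZ\times\ZZ/2\ZZ,\ZZ)$, which is $\ZZ/2\ZZ$ in every positive degree. The same germ accounts for the abelianization of the topological full group.
\end{abstract}

\maketitle

\section{Introduction}

Matui's HK-conjecture \cite{Mat16} predicted that a minimal, effective, ample groupoid $\G$ satisfies
$$K_i(C^*_r(\G))\cong\bigoplus_{k\geq 0}H_{i+2k}(\G)\qquad\text{for }i=0,1\,.$$
It holds for the groupoids of shifts of finite type and for their products \cite{Mat12,Mat16}, but Scarparo \cite{Sca} disproved it using dihedral odometers. The \emph{rational HK-conjecture} asks for the same isomorphisms after tensoring with $\QQ$. Ortega and Sanchez \cite{OS} showed that even this can fail for $i=0$ and $i=1$ at once. For the groupoid $\G$ of the self-similar infinite dihedral group, they proved that both $K$-groups are $\ZZ$, that $H_0(\G)=0$ and $H_1(\G)\cong H_2(\G)\cong\ZZ/2\ZZ$, and that all the higher homology groups are torsion. In this note we prove
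$$K_0(C^*_r(\G))\cong K_1(C^*_r(\G))\cong\ZZ\,,\qquad H_0(\G)=0\,,\qquad H_n(\G)\cong\ZZ/2\ZZ\quad(n\geq 1)\,.$$

Two routes to the homology are in the literature. The one in \cite{OS} writes the kernel of the canonical cocycle as an inductive limit, computes the homology of each stage, and returns to $\G$ through a skew product. Miller and Steinberg \cite[Theorem A]{MS} later found a long exact sequence for any self-similar group, which also yields the exact values above. Its proof uses the maps induced in homology by étale correspondences and a theorem on the homology of the universal groupoid of an inverse semigroup. To apply it, one computes the transfer and the virtual endomorphism on the homology of the group.

Our argument uses none of these tools, nor the homology of the dihedral group. The groupoid $\G$ contains the Cuntz groupoid $\G_2$, and we make two observations about chains. First, $\G_2$ is acyclic, because the shift acts on its homology both as the identity and as multiplication by $2$. Second, $\G\setminus\G_2$ is discrete and lies over a single orbit. Hence the chains of $\G$ modulo those of $\G_2$ see only the two isotropy groups at a point of that orbit, and
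$$H_n(\G)\cong H_n(\ZZ\times\ZZ/2\ZZ,\,\ZZ)\,,$$
where the right-hand side is the relative homology of a group and a subgroup.

Both observations have precedents. The acyclicity of $\G_2$ is due to Matui \cite[Theorem 4.14]{Mat12}, who used a spectral sequence. Comparing a groupoid with an open subgroupoid over the set where they differ is the idea of Putnam's excision theorem \cite{Put} and of its homological version by Matui \cite[Section 3]{Mat22}. We need only the discrete case, which takes a paragraph to prove. Belk, Hyde and Matucci \cite{BHM} studied the full groups of bounded automata groups through their finitely many singular germs. What we contribute is the use of this idea to compute $H_*(\G)$, together with a direct proof of the acyclicity. For the $K$-theory we claim no novelty: as in \cite[Theorem B]{MS}, it comes from Pimsner's exact sequence.

A second conjecture of \cite{Mat16}, the AH-conjecture, concerns the topological full group $[[\G]]$ and asks for an exact sequence
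$$H_0(\G)\otimes\ZZ/2\ZZ\longrightarrow[[\G]]_{ab}\longrightarrow H_1(\G)\longrightarrow 0\,.$$
It was verified for the present groupoid in \cite{OS}, and is now known for a large class of groupoids by work of Li \cite{Li}. With our description of $\G$ it follows quickly from the simplicity of Thompson's group $V$.

Section 2 introduces the action and computes the $K$-theory of its $C^*$-algebra. Section 3 contains the homology computation, which takes only Lemma \ref{fixed} from Section 2, and ends with the failure of the rational HK-conjecture. In Section 4 we obtain the AH-conjecture and the isomorphism $[[\G]]_{ab}\cong\ZZ/2\ZZ$.

\section{$K$-theory of the $C^*$-algebra of the action}

Let $\X=\{0,1\}$. We write $\X^*$ for the set of finite words, $\X^\infty$ for the Cantor space of infinite words, and $Z(\alpha)=\alpha\X^\infty$ for the cylinder of $\alpha\in\X^*$. The infinite dihedral group $\Gamma=\langle a,b: a^2=b^2=e\rangle$ acts on finite and infinite words by
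$$a(0w)=1w\,,\qquad a(1w)=0w\,,\qquad b(0w)=0a(w)\,,\qquad b(1w)=1b(w)\,.$$
Thus $b$ fixes the point $\xi:=111\cdots$, and elsewhere it is given by
\begin{equation}\label{b}
b(1^n00w)=1^n01w\,,\qquad b(1^n01w)=1^n00w\qquad(n\geq 0)\,.
\end{equation}

\begin{lemma}\label{fixed}
An element $g\neq e$ of $\Gamma$ fixes at most one point of $\X^\infty$.
\end{lemma}
\begin{proof}
The element $a$ fixes no point and $b$ fixes only $\xi$. If $g$ is conjugate to neither, then $g=(ab)^m$ with $m\neq0$. For odd $m$ this changes the first letter of every word. Since
$$(ab)^{2m}(0w)=0(ab)^{-m}(w)\qquad\text{and}\qquad(ab)^{2m}(1w)=1(ab)^m(w)\,,$$
induction on $|m|$ shows that $(ab)^m$ has no fixed point for any $m\neq 0$.
\end{proof}

In particular the action is faithful. For $g\in\Gamma$ and $\alpha\in\X^*$ we denote by $g_{|\alpha}$ the element of $\Gamma$ such that $g(\alpha w)=g(\alpha)g_{|\alpha}(w)$ for all $w$.

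\begin{definition}[\cite{Nek}]
The algebra $C^*(\Gamma,\X)$ is the universal $C^*$-algebra generated by a unitary representation $g\mapsto U_g$ of $\Gamma$ and isometries $S_0,S_1$ such that $S_0S_0^*+S_1S_1^*=1$ and $U_gS_y=S_{g(y)}U_{g_{|y}}$ for $g\in\Gamma$ and $y\in\X$.
\end{definition}

We recall two standard facts. Let $B$ be a separable unital $C^*$-algebra and let $\Phi:B\to M_2(B)$ be an injective unital $*$-homomorphism. The Cuntz--Pimsner algebra $\OO_\Phi$ of the module $B^2$ with left action $\Phi$ is the universal $C^*$-algebra generated by a unital copy of $B$ and isometries $S_0,S_1$ with $S_0S_0^*+S_1S_1^*=1$ and $zS_y=\sum_xS_x\Phi(z)_{xy}$ for $z\in B$.
\begin{enumerate}
\item[(P1)] If $K_1(B)=0$, there is an exact sequence
$$0\to K_1(\OO_\Phi)\to K_0(B)\xrightarrow{\id-\Phi_*}K_0(B)\to K_0(\OO_\Phi)\to0\,.$$
See \cite[Theorem 4.9]{Pim} or \cite[Theorem 8.6]{Kat}.
\item[(P2)] A surjection $\OO_\Phi\to A$ is an isomorphism if it is injective on $B$ and $A$ has a circle action under which $\lambda$ fixes the image of $B$ pointwise and multiplies the image of each $S_x$ by $\lambda$. See \cite[Theorem 6.4]{Kat}.
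\end{enumerate}

We take $B=C^*(\Gamma)$ and
$$\Phi(U_a)=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\Phi(U_b)=\begin{pmatrix}U_a&0\\0&U_b\end{pmatrix}.$$
Composing $\Phi$ with the regular representation gives the permutation representation of the action $g(y,h)=(g(y),g_{|y}h)$ on $\X\times\Gamma$. This action is free by Lemma \ref{fixed}, and $\Gamma$ is amenable, so $\Phi$ is injective. The two presentations agree, and so $C^*(\Gamma,\X)=\OO_\Phi$.

\begin{proposition}\label{K}
We have $K_0(C^*(\Gamma,\X))\cong K_1(C^*(\Gamma,\X))\cong\ZZ$.
\end{proposition}
\begin{proof}
Put $P=(1+U_a)/2$ and $Q=(1+U_b)/2$. The algebra $C^*(\Gamma)$ is the unital free product $\CC^2*\CC^2$, so its $K_1$ vanishes and its $K_0$ is free abelian on $[1],[P],[Q]$ \cite{Cun}. From the two matrices we read $\Phi_*[1]=2[1]$, $\Phi_*[P]=[1]$ and $\Phi_*[Q]=[P]+[Q]$. Hence $\id-\Phi_*$ sends the basis to $-[1]$, $[P]-[1]$, $-[P]$. Its image is $\ZZ[1]\oplus\ZZ[P]$, so its kernel and cokernel are infinite cyclic. Now apply (P1).
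\end{proof}

\section{Homology of the groupoid of germs}

For $\alpha,\beta\in\X^*$ and $g\in\Gamma$, let $Z(\alpha,g,\beta)$ be the set of germs of the homeomorphism
$$Z(\beta)\to Z(\alpha)\,,\qquad\beta w\mapsto\alpha g(w)\,.$$
The groupoid $\G=\G_{(\Gamma,\X)}$ is the union of these sets, with the germ topology and with unit space $\X^\infty$. It is ample, minimal and effective. The sets $Z(\alpha,g,\beta)$ are compact open bisections, which we call \emph{basic}. They form a basis, since restricting to $Z(\beta\mu)$ gives $Z(\alpha g(\mu),g_{|\mu},\beta\mu)$.

The map above sends $Z(\beta\mu)$ onto $Z(\alpha g(\mu))$. Therefore $|\alpha|-|\beta|$ depends only on the germ, and defines a continuous cocycle $c:\G\to\ZZ$. If the map is the identity on some $Z(\beta\mu)$, then $\alpha=\beta$, and $g=e$ by Lemma \ref{fixed}. So a basic bisection that contains a unit consists of units. It follows that the unit space is closed, that is, $\G$ is Hausdorff.

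The \emph{Cuntz groupoid} $\G_2$ is the open subgroupoid $\bigcup Z(\alpha,e,\beta)$ of germs of prefix replacements. Two of its elements with the same source can be written with the same $\beta$, and then $\alpha$ is determined by the range and the value of $c$. We may thus identify $\gamma\in\G_2$ with $(r(\gamma),c(\gamma),s(\gamma))$, so that
$$\G_2=\{(\alpha w,|\alpha|-|\beta|,\beta w):\alpha,\beta\in\X^*,\ w\in\X^\infty\}\,.$$

We recall the definition of homology from \cite[Section 3]{Mat12}. A local homeomorphism $\pi$ pushes compactly supported continuous integer-valued functions forward by $\pi_*f(w)=\sum_{\pi(v)=w}f(v)$, and this is functorial. Let $\G^{(n)}$ be the space of composable strings $(\gamma_1,\dots,\gamma_n)$. The face map $d_i:\G^{(n)}\to\G^{(n-1)}$ omits $\gamma_1$ if $i=0$, omits $\gamma_n$ if $i=n$, and otherwise multiplies $\gamma_i$ and $\gamma_{i+1}$. For $n=1$ we set $d_0=s$ and $d_1=r$. Then $H_*(\G)$ is the homology of the complex
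$$C_n(\G)=C_c(\G^{(n)},\ZZ)\,,\qquad\delta=\sum_{i=0}^n(-1)^id_{i*}\,.$$
The same definition applies to any Hausdorff ample groupoid. For a discrete groupoid it gives the simplicial chain complex of the nerve, and for a group it gives the bar complex.

Let $Y=\{\alpha\xi:\alpha\in\X^*\}$ be the $\G_2$-orbit of $\xi$. Let $t=(\xi,1,\xi)$ be the germ at $\xi$ of $w\mapsto1w$, and let $u$ be the germ of $b$ at $\xi$.

\begin{lemma}\label{germ}
The following statements hold.
\begin{enumerate}
\item The set $Y$ is $\G$-invariant. Each basic bisection has only finitely many elements outside $\G_2$, and their sources lie in $Y$.
\item The isotropy group of $\G_2$ at $\xi$ is $\langle t\rangle\cong\ZZ$, and that of $\G$ is $\langle t\rangle\times\langle u\rangle\cong\ZZ\times\ZZ/2\ZZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
All germs of $a$ lie in $\G_2$, and by \eqref{b} so do all germs of $b$ other than $u$. Hence $\G$ is generated by $\G_2$ and $u$.

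(1) Since $u$ fixes $\xi$, the set $Y$ is invariant. Write the map $\beta w\mapsto\alpha g(w)$ as a composition of prefix replacements and copies of $a$ and $b$. Its germ at a point lies in $\G_2$ unless one of the copies of $b$ is evaluated at $\xi$. For each copy this happens for at most one starting point, and that point lies in $Y$.

(2) The first assertion is clear, as $(\xi,k,\xi)=t^k$. The germ $u$ has order two because $\xi$ is the only fixed point of $b$, and it commutes with $t$ because $b(1w)=1b(w)$. So $t$ and $u$ generate a copy of $\ZZ\times\ZZ/2\ZZ$. Every element of $\G$ is a product $\gamma_0u\gamma_1\cdots u\gamma_m$ with $\gamma_i\in\G_2$. If its source and range are $\xi$, then the same is true of each $\gamma_i$, which is therefore a power of $t$.
\end{proof}

The next result is a case of \cite[Theorem 4.14]{Mat12}. We prove it directly, using an endomorphism of $\G_2$ considered by Renault \cite[Section 3.2]{Ren}.

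\begin{proposition}\label{acyclic}
We have $H_n(\G_2)=0$ for every $n\geq0$.
\end{proposition}
\begin{proof}
Let $\sigma$ be the shift on $\X^\infty$ and put $\rho(v,k,w)=(\sigma v,k,\sigma w)$. Then $\rho:\G_2\to\G_2$ is a homomorphism and a local homeomorphism. Applied to each entry of a string, it gives a chain map $\rho_*$.

With $\theta(w)=(\sigma w,-1,w)$ we have $\rho(\gamma)\theta(s(\gamma))=\theta(r(\gamma))\gamma$. So $\rho_*$ is the identity on homology, by the usual prism homotopy \cite[Proposition 3.5]{Mat12}. Explicitly, $\id-\rho_*=\delta h+h\delta$, where $h=\sum_{j=0}^n(-1)^jk_{j*}$ and
$$k_j(\gamma_1,\dots,\gamma_n)=(\rho(\gamma_1),\dots,\rho(\gamma_j),\theta(w_j),\gamma_{j+1},\dots,\gamma_n)\,,$$
with $w_0=r(\gamma_1)$ and $w_j=s(\gamma_j)$ for $j\geq1$. (For $n=0$ take $k_0=\theta$.)

Given words $\alpha_0,\dots,\alpha_n$, define $\varphi:\X^\infty\to\G_2^{(n)}$ by
$$\varphi(w)=\big((\alpha_{i-1}w,\,|\alpha_{i-1}|-|\alpha_i|,\,\alpha_iw)\big)_{i=1}^n\,,$$
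or by $\varphi(w)=\alpha_0w$ if $n=0$. This is a homeomorphism onto a compact open set, and these sets cover $\G_2^{(n)}$. Moreover $\varphi(Z(\mu))$ is again such a set, for the words $\alpha_i\mu$. Hence every compact open subset of $\G_2^{(n)}$ is a finite disjoint union of them, and the chains $\varphi_*(1)$ generate $C_n(\G_2)$.

If $N\geq\max_i|\alpha_i|$, then $\sigma^{N+1}(\alpha_iw)=\sigma^N(\alpha_i\,\sigma w)$ for all $i$. This says that
$$\rho^{N+1}\circ\varphi=\rho^N\circ\varphi\circ\sigma\,.$$
The shift is two-to-one, so $\sigma_*(1)=2$, and we get $\rho_*^{N+1}\varphi_*(1)=2\rho_*^N\varphi_*(1)$. Thus every chain $f$ satisfies $\rho_*^{N+1}f=2\rho_*^Nf$ for large $N$. If $f$ is a cycle this gives $[f]=2[f]$, and so $[f]=0$.
\end{proof}

Let $\KG$ and $\KG_2$ be the restrictions of $\G$ and $\G_2$ to $Y$, both with the \emph{discrete} topology. The following is the discrete case of the excision in \cite[Section 3]{Mat22}.

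\begin{lemma}\label{excision}
Restriction of functions induces an isomorphism of complexes
$$C_\bullet(\G)/C_\bullet(\G_2)\cong C_\bullet(\KG)/C_\bullet(\KG_2)\,.$$
\end{lemma}
\begin{proof}
Let $D_n=\G^{(n)}\setminus\G_2^{(n)}$. By Lemma \ref{germ}(1), all entries of a string in $D_n$ belong to $\KG$. So $D_n=\KG^{(n)}\setminus\KG_2^{(n)}$, and $C_n(\KG)/C_n(\KG_2)$ is the group $\ZZ[D_n]$ of finitely supported functions on $D_n$.

If $U_1,\dots,U_n$ are basic bisections, a string in $U_1\times\dots\times U_n$ is determined by any one of its entries. By Lemma \ref{germ}(1), only finitely many such strings lie in $D_n$. Hence $D_n$ meets every compact set in a finite set, and restriction defines a map $q:C_n(\G)\to\ZZ[D_n]$. It is onto, since each point of $D_n$ has a compact open neighborhood containing no other point of $D_n$. Its kernel is $C_n(\G_2)$, since a chain vanishing on $D_n$ has its compact open support inside $\G_2^{(n)}$.

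Finally, $d_i^{-1}(D_{n-1})\subseteq D_n$ because $\G_2$ is a subgroupoid. So the value of $d_{i*}f$ at a point of $D_{n-1}$ is the sum of $f$ over its preimages in $D_n$. The face maps of the right-hand complex are given by the same formula, so $q$ is a chain map.
\end{proof}

\begin{theorem}\label{homology}
Let $\G$ be the groupoid of the self-similar infinite dihedral group. Then $H_0(\G)=0$, and $H_n(\G)\cong\ZZ/2\ZZ$ for every $n\geq1$. The group $H_1(\G)$ is generated by the class of $1_{Z(\emptyset,b,\emptyset)}$.
\end{theorem}
\begin{proof}
By Proposition \ref{acyclic} and Lemma \ref{excision}, $H_n(\G)$ is the relative homology $H_n(\KG,\KG_2)$. Both discrete groupoids are transitive, so the inclusions of their isotropy groups at $\xi$ are equivalences of categories, and hence isomorphisms in homology. The five lemma and Lemma \ref{germ}(2) give
$$H_n(\G)\cong H_n\big(\langle t\rangle\times\langle u\rangle,\langle t\rangle\big)\cong\widetilde H_n(\ZZ/2\ZZ)\oplus\widetilde H_{n-1}(\ZZ/2\ZZ)\,.$$
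The second isomorphism is the Künneth formula for the product of a circle with the pair $(\mathbb{RP}^\infty,\mathrm{pt})$. The reduced homology $\widetilde H_k(\ZZ/2\ZZ)$ is $\ZZ/2\ZZ$ for odd $k>0$ and vanishes otherwise, which gives the stated groups. In degree one the relative group is $(\langle t\rangle\times\langle u\rangle)/\langle t\rangle$. It is generated by $u$, which is the image under $q$ of the cycle $1_{Z(\emptyset,b,\emptyset)}$.
\end{proof}

\subsection{Conclusion}

It remains to identify $C^*(\Gamma,\X)$ with $C^*_r(\G)$. This is due to Nekrashevych \cite[Corollary 5.7]{Nek}, and here it can be checked as follows. The assignments
$$U_g\mapsto1_{Z(\emptyset,g,\emptyset)}\,,\qquad S_x\mapsto1_{Z(x,e,\emptyset)}$$
respect the relations, so they define a $*$-homomorphism $C^*(\Gamma,\X)\to C^*_r(\G)$. It is onto, since its image contains the indicator function of each basic bisection. By Lemma \ref{fixed}, $\Gamma$ acts freely on $s^{-1}(\xi)$ by left multiplication. So the regular representation of $\G$ at $\xi$ restricts to a multiple of that of $\Gamma$, and our map is injective on $C^*(\Gamma)$. The cocycle $c$ provides the circle action required in (P2), and the map is therefore an isomorphism.

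Proposition \ref{K} now gives $K_0(C^*_r(\G))\cong K_1(C^*_r(\G))\cong\ZZ$, while all the groups in Theorem \ref{homology} are torsion. Hence the minimal, effective, Hausdorff ample groupoid $\G$ satisfies
$$K_i(C^*_r(\G))\otimes\QQ\cong\QQ\qquad\text{and}\qquad\bigoplus_{k\geq0}H_{i+2k}(\G)\otimes\QQ=0\qquad\text{for }i=0,1\,,$$
and the rational HK-conjecture fails in both degrees.

\section{The AH-conjecture}

The \emph{topological full group} $[[\G]]$ consists of the homeomorphisms of $\X^\infty$ all of whose germs lie in $\G$. The germs of $\pi\in[[\G]]$ form a compact open bisection $U_\pi$, and the \emph{index map} is the homomorphism $I:[[\G]]\to H_1(\G)$ given by $I(\pi)=[1_{U_\pi}]$ \cite[Section 7]{Mat12}. It induces the map $I_{ab}:[[\G]]_{ab}\to H_1(\G)$ in the AH-conjecture.

A \emph{transposition} exchanges two disjoint clopen sets by means of a compact open bisection $U$ and its inverse, and fixes all other points. The transpositions generate a normal subgroup $\TT(\G)$. It lies in $\ker I$, because $1_U+1_{U^{-1}}$ and the chains supported on units are boundaries. One says that $\G$ has \emph{Property TR} if $\TT(\G)=\ker I$.

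The subgroup $V=[[\G_2]]$ is Thompson's group, which is nonabelian and simple \cite[Section 6]{CFP}. The next lemma is well known. We prove it by removing singular germs one at a time, in the spirit of \cite{BHM}, where Theorem 1.4 computes abelianizations of this kind in general.

\begin{lemma}\label{generation}
The group $[[\G]]$ is generated by $V$ and $b$.
\end{lemma}
\begin{proof}
First note that $V$ is transitive on $Y$. Indeed, if $\alpha$ and $\beta$ are nonempty words, the complements of $Z(\alpha)$ and $Z(\beta)$ can be cut into the same number of cylinders, so $\alpha w\mapsto\beta w$ extends to an element of $V$.

For $\pi\in[[\G]]$, let $\Sigma(\pi)$ be the set of points at which the germ of $\pi$ is not in $\G_2$. By compactness and Lemma \ref{germ}(1), this is a finite subset of $Y$. We use induction on its size. If it is empty, then $\pi\in V$. Otherwise we multiply $\pi$ on both sides by elements of $V$, which does not change $|\Sigma(\pi)|$, to arrange that $\xi\in\Sigma(\pi)$ and $\pi(\xi)=\xi$. By Lemma \ref{germ}(2) the germ of $\pi$ at $\xi$ is $t^ku$ for some $k$, so that of $\pi b$ is $t^k\in\G_2$. The other germs of $b$ lie in $\G_2$, and hence $\Sigma(\pi b)=b(\Sigma(\pi)\setminus\{\xi\})$ has one point fewer.
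\end{proof}

\begin{theorem}\label{AH}
The map $I_{ab}:[[\G]]_{ab}\to H_1(\G)$ is an isomorphism. Moreover, $\G$ satisfies the AH-conjecture and has Property TR.
\end{theorem}
\begin{proof}
Since $V$ is perfect, Lemma \ref{generation} shows that $[[\G]]_{ab}$ is generated by the class of $b$, and so has order at most two. By Theorem \ref{homology}, $I(b)$ generates $H_1(\G)\cong\ZZ/2\ZZ$. Hence $I_{ab}$ is an isomorphism. As $H_0(\G)=0$, this is the AH-conjecture for $\G$.

The normal subgroup $\TT(\G)$ contains the transposition $a\in V$, and so it contains the simple group $V$. By Lemma \ref{generation} its index is at most two. It therefore equals $\ker I$, which contains it and has index two.
\end{proof}

\begin{corollary}
The group $[[\G]]_{ab}$ is isomorphic to $\ZZ/2\ZZ$, with generator the class of $b$.
\end{corollary}
\begin{proof}
Combine Theorems \ref{homology} and \ref{AH}.
\end{proof}

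\end{document}
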